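\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\med}{med}

\title{Face Flips in Degree-Four Origami Tessellations:\\ A Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A face flip exchanges mountains and valleys on the creases around one face of a crease pattern. Akitaya et al.\ showed that finding a shortest sequence of face flips between two locally valid assignments takes polynomial time on the square grid and the Miura-ori, and is NP-hard on the triangle lattice. They asked whether the hardness comes from having vertices of degree six rather than four. We give one periodic tessellation with all vertices of degree four on which it is PSPACE-complete to decide whether any flip sequence exists. Its shortest sequences can have length $2^{\Omega(n)}$, where $n$ is the number of faces. We also extend the polynomial-time results to a large class of patterns with arbitrary geometry and unbounded degree. Together these theorems classify connected degree-four patterns on simply connected paper by their vertex types. The problem is PSPACE-complete if square-grid vertices and Miura vertices are both allowed, and polynomial otherwise.
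\end{abstract}

\section{Introduction}

A \emph{crease pattern} is a straight-line plane graph $G$ drawn on a piece of paper. A \emph{mountain-valley (MV) assignment} $\mu$ labels each crease $+1$ or $-1$. It is \emph{locally valid} if a small neighborhood of each vertex folds flat with these labels. To \emph{flip} a face is to negate $\mu$ on the creases bordering it, and the flip is \emph{legal} if it preserves local validity. The locally valid assignments and the legal flips are the nodes and edges of the \emph{origami flip graph}.

Akitaya, Dujmovi\'c, Eppstein, Hull, Jain and Lubiw \cite{ADE}, who attribute the operation to VanderWerf, studied this graph for several tessellations. They computed shortest flip sequences in polynomial time for the square grid and the Miura-ori. For the triangle lattice they proved that the flip graph is connected, that its diameter is linear, and that the distance problem is NP-complete. They ended by asking whether vertex degree explains the difference, and whether their methods reach other tessellations.

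Later work has treated single vertices with equal angles \cite{HMNT}, degrees and diameter in the Miura-ori flip graph \cite{CHO,Gupta}, and random face flips \cite{HMY}. Eppstein \cite{Eppstein} proved PSPACE-completeness for a different model of origami reconfiguration. For face flips we know of no earlier hardness result in degree four, and of no earlier hardness result for reachability in any degree.

Section~\ref{sec:prelim} collects the background, and the remaining sections prove the following.
\begin{itemize}
\item Shortest flip sequences can be found in polynomial time, and have at most quadratic length, for a class of patterns that we call \emph{tame} (Theorem~\ref{thm:tame}). The class contains every degree-four tessellation in \cite{ADE}. It also contains every connected pattern on simply connected paper in which each vertex has a unique largest angle, whatever the degrees.
\item On rectangular pieces of one fixed degree-four tessellation, both reachability and distance are PSPACE-complete (Theorem~\ref{thm:hard}). Distances there can be exponential in the number of faces (Theorem~\ref{thm:exp}).
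\item For connected degree-four patterns on simply connected paper, these results settle every choice of allowed vertex types (Theorem~\ref{thm:dichotomy}). Hardness arises exactly when the vertices of the square grid and of the Miura-ori, each tractable alone, may be mixed.
\end{itemize}

The algorithm builds on the height functions used for the Miura-ori in \cite{ADE} and for shortest 3-recoloring in \cite{JKKPP}. It uses a median argument familiar from the reconfiguration of 2-SAT \cite{GKMP} and of two-variable inequalities \cite{KS}. The hardness proof starts from the constraint logic of Hearn and Demaine \cite{HD}. Its \textsc{or} gadget is a not-all-equal constraint, of the kind studied in \cite{CDEHW}.

\section{Preliminaries}\label{sec:prelim}

The paper is a polygon, possibly with holes, and each face is a simple polygon. The boundary of the paper is not a crease, and \emph{vertex} always means a vertex in the interior of the paper. Coordinates are rational, so sums of angles can be compared exactly by multiplying complex numbers. For a set $I$ of creases we write $\mu(I)=\sum_{e\in I}\mu(e)$.

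The input to \textsc{Flip Reachability} is a pattern with two locally valid assignments $\mu_1,\mu_2$. The question is whether legal flips can turn $\mu_1$ into $\mu_2$. \textsc{Flip Distance} asks whether $m$ legal flips suffice, with $m$ given in binary. Both problems lie in PSPACE by Savitch's theorem, since the flips can be guessed one at a time.

The creases at a vertex divide its neighborhood into \emph{sectors}. By Kawasaki's Theorem a flat-foldable vertex has an even number of sectors, and their angles have alternating sum zero. Its valid assignments are given by the following standard recursion; see \cite{Hull} and \cite[Section 12.2]{DO}.

\begin{theorem}[Crimping]\label{thm:crimp}
Let $v$ be a flat-foldable vertex, on flat paper or at the apex of a cone, and let $E_v$ be its set of creases.
\begin{enumerate}
\item[(a)] If all angles are equal, then $\mu$ is valid if and only if $|\mu(E_v)|=2$.
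\item[(b)] Otherwise choose a run of $r\ge1$ consecutive sectors of angle $\alpha$ whose two neighbors have angles $\beta,\gamma>\alpha$. Let $\sigma$ be the sum of $\mu$ over the $r+1$ creases bordering the sectors of the run. Then $\mu$ is valid if and only if $|\sigma|\le1$ and the following smaller labeled vertex is valid. For even $r$, replace the run and its creases by one crease labeled $\sigma$. For odd $r$, replace the run, its creases and its two neighbors by one sector of angle $\beta-\alpha+\gamma$.
\end{enumerate}
\end{theorem}

A flat-foldable vertex of degree four has angles $\alpha,\beta,\pi-\alpha,\pi-\beta$ with $\alpha\le\beta\le\pi/2$. There are three types.
\begin{itemize}
\item A \emph{cross} has $\alpha=\beta=\pi/2$. It is valid exactly when its four labels have product $-1$.
\item A \emph{Miura vertex} has $\alpha=\beta<\pi/2$. If $e_4$ is the crease between the obtuse sectors, it is valid exactly when
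\begin{equation}\label{eq:miura}
\mu(e_4)=\mu(e_1)+\mu(e_2)+\mu(e_3).
\end{equation}
This also forces the product of the labels to be $-1$.
\item A \emph{generic vertex} has $\alpha<\beta$. It is valid exactly when the two creases of the smallest sector differ and the other two agree.
\end{itemize}
We call crosses and generic vertices \emph{passive}. At a passive vertex, whether flipping a given sector preserves validity does not depend on the current valid assignment. At a cross it always does.

\section{Tame crease patterns}\label{sec:tame}

\subsection{Tame vertices}

Apply Theorem~\ref{thm:crimp}(b) to a vertex repeatedly, choosing runs by any fixed rule, until all angles are equal. We call the result the \emph{core}. An original sector that has been neither deleted nor merged is a \emph{survivor}. The vertex is \emph{tame} if it has at most two survivors, and no two survivors share exactly one crease of the core.

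A vertex whose core has two creases is tame. Hence the cross is the only degree-four vertex that is not tame. Also, crimping never decreases the largest angle, so every survivor is a largest sector of the original vertex. Hence every vertex with a unique largest angle is tame.

An \emph{interval} at $v$ is a set of cyclically consecutive creases other than $E_v$.

\begin{lemma}\label{lem:vertex}
Let $v$ be a tame vertex with a valid assignment $\mu_1$. The following can be computed in polynomial time.
\begin{enumerate}
\item[(a)] A family $\mathcal I$ of intervals such that $\mu$ is valid at $v$ if and only if $|\mu(E_v)|=2$ and $|\mu(I)|\le1$ for all $I\in\mathcal I$. No member of $\mathcal I$ contains both creases of a survivor.
\item[(b)] A sign $\varepsilon_S$ for each sector $S$, equal to $-1$ unless $S$ is a survivor, with the following property. Whenever $S$ is flipped in a legal sequence starting from $\mu_1$, its creases $e,e'$ satisfy $\mu(e)\mu(e')=\varepsilon_S$.
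\end{enumerate}
\end{lemma}

\begin{proof}
During the crimping we maintain a partition of $E_v$ into intervals in cyclic order. There is one for each current crease, and one, possibly empty, for each current sector. Initially these are singletons and empty sets respectively.

At each step let $I$ be the union of the intervals of the run and of its $r+1$ creases, and put $I$ into $\mathcal I$. If $r$ is even, give $I$ to the new crease. If $r$ is odd, give the new sector the union of $I$ and the intervals of the two neighbors. Suppose $|\mu(I)|\le1$ for every $I$ recorded so far. By induction, the sum of $\mu$ over the interval of a current crease is the label of that crease, and the sum over the interval of a current sector is $0$. Thus $\sigma=\mu(I)$ at the next step, and Theorem~\ref{thm:crimp} gives the criterion in (a). The survivors are the core sectors with empty intervals. Creases placed in a common interval are never separated, which gives the last claim of (a).

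For (b), consider where $e$ and $e'$ lie in the final partition. If they lie in the same interval $J$, then $|\mu(J)|\le1$ before and after the flip, so $\mu(e)=-\mu(e')$. If exactly one lies in the interval of a core sector, the flip changes a sum that must remain $0$, so it is never legal. In both cases put $\varepsilon_S=-1$.

In the remaining case $S$ is a survivor, and $e\in C$, $e'\in C'$ for the intervals $C,C'$ of its two core creases. The flip changes $\mu(C)$ by $-2\mu(e)$, and $\mu(C)$ must stay in $\{\pm1\}$. So $\mu(e)=\mu(C)$, and likewise $\mu(e')=\mu(C')$. The product $\mu(C)\mu(C')$ is preserved by all legal flips. Indeed, flipping a non-survivor changes neither factor, and flipping $S$ negates both. By tameness, flipping another survivor negates both or neither. We may therefore take $\varepsilon_S=\mu_1(C)\mu_1(C')$.
\end{proof}

\subsection{Shortest flip sequences}

A \emph{walk} in a set $K\subseteq\Z^N$ is a sequence of points of $K$ in which each step changes one coordinate by $\pm1$.

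\begin{lemma}\label{lem:median}
Let $K\subseteq\Z^N$ be defined by linear inequalities with at most two variables each. Suppose $K$ contains a walk from $0$ to $z$, and let $y\in K$ lie between $0$ and $z$ in every coordinate. Then $K$ contains a walk from $0$ to $y$. If $y\ne z$, then some step in $K$ from $y$ decreases the $\ell_1$ distance to $z$.
\end{lemma}

\begin{proof}
Let $u$ be the coordinatewise median of three points of $K$, and let $ax_i+bx_j\le c$ be a defining inequality. At least two of the points have $ax_i\ge au_i$, and at least two have $bx_j\ge bu_j$. One of them has both properties, so $u$ satisfies the inequality. Thus $K$ is closed under medians.

The map $w\mapsto\med(0,y,w)$ turns a walk from $0$ to $z$ into a walk from $0$ to $y$, once repetitions are deleted. In particular there is a walk from $y$ to $z$. The map $w\mapsto\med(y,z,w)$ turns it into one that stays in the box spanned by $y$ and $z$. Its first step moves toward $z$.
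\end{proof}

So greedy steps toward $z$ decide whether $z$ can be reached from $0$. When it can, they give a shortest walk, of length $\|z\|_1$.

A crease pattern is \emph{tame} if it comes with a set $X$ of passive vertices, possibly empty, such that:
\begin{enumerate}
\item[(T1)] every vertex outside $X$ is tame;
\item[(T2)] on each face, the vertices outside $X$, if any, are consecutive. That is, they induce a connected subgraph of the creases of that face.
\end{enumerate}

\begin{theorem}\label{thm:tame}
Let $\mu_1,\mu_2$ be locally valid assignments of a tame crease pattern with $n$ faces. In polynomial time one can decide whether legal flips turn $\mu_1$ into $\mu_2$, and if so find a shortest sequence. Its length is at most $n(n+1)/2$.
\end{theorem}

\begin{proof}
Let $\pi_F$ be the parity of the number of times a sequence flips the face $F$. The sequence ends at $\mu_2$ if and only if, for each crease $e$ between faces $F,F'$, the sum $\pi_F+\pi_{F'}$ is odd exactly when $\mu_1(e)\ne\mu_2(e)$. The dual graph is connected, so at most two vectors $\pi$ qualify. We treat each in turn.

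Consider the subgraph induced by the vertices outside $X$. For a component $H$, let $E_H$ and $\mathcal F_H$ be the creases and faces incident to $H$. By (T2) the sets $\mathcal F_H$ are disjoint, and only flips in $\mathcal F_H$ affect $E_H$. The vertices of $X$ merely forbid a fixed set of faces. So the components can be solved independently. A face in no $\mathcal F_H$ is flipped once if $\pi_F=1$ and otherwise not at all; if a required flip is forbidden, we reject $\pi$. Now fix $H$.

\paragraph{Heights.}
For $F\in\mathcal F_H$, look for signs $s_F(e)=\pm1$ on the creases of $F$ in $E_H$ such that $s_F(e)s_F(e')=\varepsilon_S$ at each sector $S$ of $F$ at a vertex of $H$. By (T2) a solution is unique up to negation. Call $F$ \emph{pinned} if there is no solution or if $X$ forbids $F$; in that case choose the signs arbitrarily. Extend $s_F$ by zero to $E_H$. For $z\in\Z^{\mathcal F_H}$ put
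\[
\mu^z=\mu_1+2\sum_F z_Fs_F\qquad\text{on }E_H .
\]
Let $K$ be the set of $z$ that vanish on pinned faces and for which $\mu^z$ takes values $\pm1$ and is valid at every vertex of $H$.

Walks in $K$ from $0$ correspond exactly to legal flip sequences in $\mathcal F_H$ from $\mu_1$. A step in coordinate $F$ changes each crease of $F$ in $E_H$ by $\pm2$, so it is a legal flip. Conversely, when $F$ is legally flipped, Lemma~\ref{lem:vertex}(b) shows that $F$ is not pinned and that its current labels in $E_H$ are $\pm s_F$. The flip therefore adds $\mp2s_F$.

The set $K$ satisfies the hypothesis of Lemma~\ref{lem:median}. Each value $\mu^z(e)$ is odd, so the condition on $e$ is $|\mu^z(e)|\le1$, which involves two faces. In a condition $|\mu^z(I)|\le1$ from Lemma~\ref{lem:vertex}(a), a face with both creases in $I$ is pinned or has opposite signs on them. So only the two faces at the ends of $I$ contribute. Similarly, only survivors contribute to $\mu^z(E_v)-\mu_1(E_v)$, each by a multiple of $4$. So $|\mu^z(E_v)|=2$ is equivalent to $|\mu^z(E_v)|\le2$, and it involves at most two faces.

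\paragraph{The target.}
We want a reachable $z\in K$ with $z\equiv\pi\pmod 2$ and $\|z\|_1$ as small as possible. For each $e\in E_H$ between $F$ and $F'$, such a $z$ satisfies
\begin{equation}\label{eq:target}
s_F(e)z_F+s_{F'}(e)z_{F'}=\tfrac12\bigl(\mu_2(e)-\mu_1(e)\bigr)\in\{-1,0,1\}.
\end{equation}
We claim that an optimal $z$ has a coordinate in $\{-1,0,1\}$. Otherwise let $\kappa_F$ be the sign of $z_F$. The two terms on the left of \eqref{eq:target} must have opposite signs, so $\sum_F\kappa_Fs_F=0$. No face is pinned, and hence $y=z-2\kappa$ lies in $K$. It has the same parities as $z$, it is reachable by Lemma~\ref{lem:median}, and it has smaller norm. This contradiction proves the claim.

The faces of $\mathcal F_H$ are connected through the creases of $E_H$. So one coordinate determines $z$ by \eqref{eq:target}, and there are at most $3|\mathcal F_H|$ candidates. By \eqref{eq:target}, the values $|z_F|$ on adjacent faces differ by at most one. Each candidate therefore has $\|z\|_1\le1+2+\dots+|\mathcal F_H|$. We run the greedy walk toward each candidate of the right parity and keep the shortest that succeeds. Summing over the components and the remaining faces gives the bound.
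\end{proof}

The quadratic order is best possible, since the flip graph of the $2\times k$ Miura-ori has diameter $\lceil k^2/2\rceil$ \cite{CHO}.

\section{The diamond grid tessellation}\label{sec:diamond}

Start with the square grid on $\Z^2$. \emph{Mark} the points of the following three sets, and of all their translates by $10\Z^2$ (Figure~\ref{fig:tile}):
\begin{itemize}
\item the \emph{hub} $\{(5,t),(t,5):1\le t\le9\}$;
\item the \emph{link} consisting of the \emph{switch} $(6,0)$ and the \emph{block} $\{7,8\}\times\{0,1\}$;
\item the link obtained from this one by exchanging the coordinates.
\end{itemize}
Around each marked point $v$, add the four creases of the \emph{diamond} with corners $v\pm(\frac14,0)$ and $v\pm(0,\frac14)$. We call the result the \emph{diamond grid}. Let $D_{a,b}$ be its restriction to the rectangle $[-\frac12,10a-\frac12]\times[-\frac12,10b-\frac12]$.

\begin{figure}[ht]
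\centering
\begin{minipage}{0.36\linewidth}
\begin{verbatim}
9  . . . . . H . . . .
8  B B . . . H . . . .
7  B B . . . H . . . .
6  S . . . . H . . . .
5  . H H H H H H H H H
4  . . . . . H . . . .
3  . . . . . H . . . .
2  . . . . . H . . . .
1  . . . . . H . B B .
0  . . . . . . S B B .
   0 1 2 3 4 5 6 7 8 9
\end{verbatim}
\end{minipage}
\caption{The lattice points of one period. Hub, switch and block points (H, S, B) carry diamonds.}\label{fig:tile}
\end{figure}

Every lattice point is a cross, and every diamond corner is a Miura vertex with angles $45^\circ,45^\circ,135^\circ,135^\circ$. The pattern is the crease set of a continuous piecewise isometry, so it is a flat origami in the sense of \cite{ADE}. To see this, fold the grid onto one square, and then reflect the four triangles of each diamond in the common image of their hypotenuses.

\subsection{Pointers}

Take a locally valid assignment of the plain square grid. At each lattice point one crease differs from the other three. We call the opposite crease the \emph{pointer} of that point. The two sides of a grid square at a corner $v$ agree if and only if one of them is the pointer of $v$. In that case, flipping the square moves the pointer to the other of these two sides.

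A \emph{move} flips a grid square all of whose marked corners have their pointers on its sides. The \emph{shadow} of an assignment of $D_{a,b}$ is the grid assignment given by the parts of the grid edges outside the diamonds.

\begin{lemma}\label{lem:shadow}
The shadows of the locally valid assignments of $D_{a,b}$ are exactly the locally valid grid assignments. Two locally valid assignments are connected by legal flips if and only if their shadows are connected by moves. Each legal flip changes the shadow by at most one move.
\end{lemma}

\begin{proof}
At a marked point, index the four directions cyclically by $i\in\Z_4$. Let $o_i$ and $t_i$ be the labels of the grid edge outside and inside the diamond. Let $d_i$ label the diamond side between directions $i$ and $i+1$. By \eqref{eq:miura}, the diamond corners are valid exactly when
\begin{equation}\label{eq:diamond}
o_i=t_i+d_{i-1}+d_i\qquad(i\in\Z_4).
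\end{equation}
These equations give $o_it_id_{i-1}d_i=-1$, and so $\prod o_i=\prod t_i$. The center is thus valid exactly when the shadow is valid there.

Fix a valid shadow. By symmetry we may assume $(o_0,o_1,o_2,o_3)=(-1,-1,1,-1)$. Put $c_i=(-1)^id_i$. Then \eqref{eq:diamond} reads $(-1)^it_i=(-1)^io_i-(c_i-c_{i-1})$. All $t_i$ are $\pm1$ if and only if $c_0\le c_1\le c_2\le c_3$. This gives five ways to label the diamond. Consecutive ones differ in one $d_i$ and in $t_i,t_{i+1}$, that is, by a triangle flip. So triangle flips connect all assignments with a given shadow. They can also give any chosen $d_i$ either sign, since both constant sequences $c$ occur.

Each face other than these triangles is a grid square with its marked corners cut off. Flipping it negates $o_i,d_i,o_{i+1}$ at each such corner, and this preserves \eqref{eq:diamond} exactly when $o_i=d_i=o_{i+1}$. So a legal flip induces a move. Conversely, any move can be carried out after adjusting one diamond side at each marked corner.
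\end{proof}

From now on we work with shadows and moves.

\subsection{Blocks, switches and hubs}\label{sec:gadgets}

\paragraph{Blocks.}
A block is \emph{cyclic} if its four pointers run around its central square, each pointing to the next corner. Any other square meeting the block then has a corner in the block whose pointer is not on that square, so it cannot move. Moving the central square reverses the cycle. Thus a cyclic block stays cyclic, and the eight squares around it never move. All our blocks will be cyclic.

\paragraph{Switches.}
Two of the four squares at a switch meet its block. The other two are its \emph{ports}, and each is the \emph{partner} of the other. For example, the switch $(6,0)$ has ports $[5,6]\times[0,1]$ and $[5,6]\times[-1,0]$. Each port has exactly one other marked corner, which is the end of an arm of a hub. So the hubs form a square lattice with the links as its edges, and each hub away from the boundary has four ports.

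A link is \emph{locked} if its switch points to its block. Its ports then never move. Otherwise the link is \emph{open}, and the pointer is either the common side of the two ports or a side of just one. Give a port the \emph{bit} $1$ if the pointer lies on it and not on its partner, and the bit $0$ otherwise. Then:
\begin{quote}
Two partners never both have bit $1$. An open switch allows a port to move exactly when its partner has bit $0$. The move changes the bit of that port only.
\end{quote}

\paragraph{Hubs.}
A hub is a tree in the grid, and $36$ creases leave it. The $36$ squares meeting it form a ring, in which consecutive squares share one of these creases. Each of these squares meets the hub in a path, and only the ports have a marked corner outside the hub.

The hub is \emph{rooted with exit $g$} if $g$ is a leaving crease, its endpoint in the hub points along $g$, and every other point of the hub points along the tree toward that endpoint. A rooted hub allows exactly the two squares on $g$ to move. For if all hub corners of a square point along its sides, then following their pointers leads out of the hub along a side, and that side must be $g$. The converse is immediate. Moving such a square reverses the pointers on its path. The hub therefore stays rooted, and its exit advances one step around the ring, across that square.

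\medskip
It remains to check that the pointers can be set as we wish.

\begin{lemma}\label{lem:realize}
Any choice of pointers at the marked points of $D_{a,b}$ with all blocks cyclic is induced by a locally valid grid assignment. Such an assignment can be found in polynomial time.
\end{lemma}

\begin{proof}
A pointer determines the four labels at its point up to a common sign. On a hub these signs can be matched along the tree. On a link, give the four sides of the central square the same label. This is consistent because the pointer of each corner is one of these sides. Then match the switch. No crease joins two different hubs or links, so all marked points are now correct. Label the remaining creases arbitrarily. Call an unmarked point a \emph{defect} if its labels have product $+1$.

The unmarked points of $\Z^2$ are partitioned into \emph{rooms}, the translates by $10\Z^2$ of the set of unmarked points in
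\[
\{6,\dots,14\}^2\cup\{(15,10),(10,15)\}.
\]
Each room is connected. Negating the creases along a path in a room changes the defect status of its two ends only. We process the rooms from left to right.

If a room is not wholly inside the paper, remove each of its defects by a path to the edge of the paper. Otherwise, gather its defects at its rightmost point, say $(15,10)$. If a defect remains there, negate all creases incident to the link with switch $(16,10)$. This preserves all pointers at marked points and removes the defect. It affects other unmarked points only in the next room to the right. At the end there are no defects.
\end{proof}

\subsection{Deciding reachability is PSPACE-complete}

A \emph{constraint graph} has four kinds of nodes. An orientation of its edges is \emph{feasible} if it satisfies every node:
\begin{itemize}
\item an \textsc{or} node has degree three and needs an incoming edge;
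\item an \textsc{and} node has degree three and one designated \emph{heavy} edge, and needs the heavy edge or both other edges to be incoming;
\item a \textsc{wire} node has degree two and needs an incoming edge;
\item a \textsc{free} node has degree one and needs nothing.
\end{itemize}
Two feasible orientations are \emph{connected} if single edge reversals lead from one to the other through feasible orientations.

\begin{theorem}[Hearn and Demaine \cite{HD}]\label{thm:ncl}
Deciding whether two feasible orientations are connected is PSPACE-complete, even for simple planar graphs with only \textsc{and} and \textsc{or} nodes.
\end{theorem}

Subdividing an edge by a \textsc{wire} node preserves connectedness and does not shorten reversal sequences. In one direction, simulate a reversal by two reversals, starting at the head. In the other, orient the original edge like a fixed one of its halves, which always gives a feasible orientation.

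Call a constraint graph \emph{laid out} if it is an induced subgraph of the square lattice and, at every \textsc{and} node, the heavy edge is collinear with another edge. Every planar constraint graph has a laid out subdivision of polynomial size. To find one, compute a planar orthogonal grid drawing \cite{Valiant} and scale it by $6$, which makes it induced. Suppose an \textsc{and} node is wrongly drawn, say at the origin with its heavy edge going down and the others going left and right. Delete $(1,0)$, add $(2,-1),(2,-2),(1,-2)$, and let $(0,-2)$ be the \textsc{and} node.

\begin{lemma}\label{lem:simulate}
Let $\Gamma$ be laid out in an $a\times b$ box of lattice points, with feasible orientations $\omega_1,\omega_2$. In polynomial time one can construct locally valid assignments $\mu_1,\mu_2$ of $D_{a+2,b+2}$ that are connected by legal flips if and only if $\omega_1,\omega_2$ are connected. A sequence of $m$ flips yields a sequence of at most $m+|E(\Gamma)|$ reversals.
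\end{lemma}

\begin{proof}
Identify the nodes of $\Gamma$ with hubs away from the boundary, and its edges with links, which will be open. Since $\Gamma$ is induced, every other link at a node leads to an unused hub. Such a link will be either locked or open, and in the open case we call its port \emph{spare}. Number the ports of each node in cyclic order, clockwise or counterclockwise, as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & port 1 & port 2 & port 3 & port 4\\ \hline
\textsc{or} & edge & edge & edge & spare\\
\textsc{and} & locked & heavy edge & edge & edge\\
bent \textsc{wire} & locked & edge & edge & spare\\
straight \textsc{wire} & locked & edge & spare & edge\\
\textsc{free} & spare & spare & spare & edge
\end{tabular}
\end{center}
Given an orientation, call a port \emph{available} if it is spare or its edge is incoming. In every row of the table, the node is satisfied if and only if
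\begin{equation}\label{eq:avail}
\text{port 1 is available, or port 2 is, or both ports 3 and 4 are.}
\end{equation}

At each node, number the leaving creases $g_0,\dots,g_{35}$ around the ring so that the ports are crossed in the order $1,2,3,4$. A \emph{position} is an element $p\in\Z_{72}$. Its exit is $g_{p\bmod36}$. Its \emph{word} is $0100$ for $p=0$, and the $i$th digit changes whenever the step from $p$ to $p+1$ crosses port $i$. The words therefore run through the cycle
\[
0100,\quad1100,\quad1000,\quad1010,\quad1011,\quad0011,\quad0111,\quad0101 .
\]
For a node $h$ and an orientation $\omega$, let $A_h(\omega)$ be the set of positions whose words are $0$ at all unavailable ports. It has two properties.
\begin{enumerate}
\item[(i)] $A_h(\omega)$ is nonempty if and only if $\omega$ satisfies $h$. This follows from \eqref{eq:avail}, because the minimal words are $1000$, $0100$ and $0011$.
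\item[(ii)] If nonempty, $A_h(\omega)$ is an arc of $\Z_{72}$ or all of it. Indeed, each digit is $0$ on $36$ consecutive positions, and a nonempty intersection of such half-circles is an arc.
\end{enumerate}

Choose $p_h^1\in A_h(\omega_1)$ and $p_h^2\in A_h(\omega_2)$ for every node $h$. Root each node at the exit of $p_h^1$. Set the open switches so that the bits at $h$ spell the word of $p_h^1$ and the ports of unused hubs have bit $0$. This is possible because an edge is incoming at only one end. Lock all other links, make all blocks cyclic, and root the unused hubs arbitrarily. Lemma~\ref{lem:realize} gives a grid assignment $\nu_1$ with these pointers.

Obtain $\nu_2$ from $\nu_1$ by flipping, for each $h$, the squares crossed on the way from $p_h^1$ to $p_h^2$, whether or not these flips are moves. It is a locally valid grid assignment. It does not depend on the routes, since a full turn of $\Z_{72}$ crosses each square of the ring twice. A port is flipped an odd number of times exactly when its digit changes. Applying the switch rule to the changes $1\to0$ before the changes $0\to1$ shows that the bits of $\nu_2$ spell the words of the $p_h^2$. Let $\mu_1,\mu_2$ be locally valid with shadows $\nu_1,\nu_2$. By Lemma~\ref{lem:shadow} it suffices to consider moves.

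\paragraph{From reversals to moves.}
Suppose $\omega$ is feasible, each node $h$ is at a position in $A_h(\omega)$, and no square of an unused hub has moved. Then any one node can travel freely within $A_h(\omega)$. By (ii) it needs to cross only available ports, and their partners have bit $0$.

Now let a feasible $\omega'$ arise from $\omega$ by reversing an edge with head $h$. By (i), $A_h(\omega')$ is a nonempty subset of $A_h(\omega)$, and we move $h$ into it. The sets of the other nodes do not shrink. We follow a reversal sequence to $\omega_2$ in this way, and finally move each node to $p_h^2$. This produces $\nu_2$.

\paragraph{From moves to reversals.}
Consider any sequence of moves from $\nu_1$ to $\nu_2$. By Section~\ref{sec:gadgets}, each node walks along $\Z_{72}$, its bits always spell the word of its position, and its locked port, if any, keeps bit $0$. Call an orientation \emph{compatible} with the current assignment if every edge with a port of bit $1$ is directed into the hub of that port. By (i), compatible orientations are feasible.

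Initially $\omega_1$ is compatible. When the bit of an edge port becomes $1$, its partner has bit $0$, so reversing that edge if necessary keeps compatibility. At the end we have an orientation that, like $\omega_2$, is compatible with $\nu_2$. The two differ only on edges whose ports both have bit $0$. Reversing these one at a time keeps compatibility and reaches $\omega_2$.
\end{proof}

\begin{theorem}\label{thm:hard}
\textsc{Flip Reachability} and \textsc{Flip Distance} are PSPACE-complete on the rectangular diamond grids $D_{a,b}$.
\end{theorem}

\begin{proof}
Membership was noted in Section~\ref{sec:prelim}. Theorem~\ref{thm:ncl} and Lemma~\ref{lem:simulate} give the hardness of reachability. With $n$ faces, at most $2^n$ assignments are reachable from a given one. So reachability is the distance problem with $m=2^n$.
\end{proof}

This also shows that Theorem~\ref{thm:tame} needs (T2). Punching a small hole at every lattice point of $D_{a,b}$ does not change which flips are legal, and it leaves only Miura vertices.

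\subsection{Exponentially long flip sequences}

The bound $2^n$ just used is optimal up to the constant in the exponent.

\begin{theorem}\label{thm:exp}
There are arbitrarily large diamond grids with $n$ faces whose origami flip graphs have a component of diameter $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
Consider counters $u_1,\dots,u_k\in\{0,\dots,4\}$, changed one at a time by $\pm1$, subject to
\[
u_{i+1}\in\{0,4\}\ \Rightarrow\ u_i=0,\qquad u_{i+1}=2\ \Rightarrow\ u_i=4 .
\]
One can pass from $(0,\dots,0,0)$ to $(0,\dots,0,4)$, by induction on $k$. Raise $u_k$ to $1$, run the sequence for $k-1$, raise $u_k$ to $3$, run that sequence backward, and raise $u_k$ to $4$. Every passage of $u_{i+1}$ between $0$ and $4$ forces two such passages of $u_i$, so at least $2^k$ steps are needed.

Let the Boolean variable $y_{i,t}$ mean $u_i\ge t$, for $1\le t\le4$. The system is then given by the clauses
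\[
y_{i,t}\vee\neg y_{i,t+1},\qquad y_{i+1,1}\vee\neg y_{i,1},\qquad \neg y_{i+1,4}\vee\neg y_{i,1},\qquad \neg y_{i+1,2}\vee y_{i+1,3}\vee y_{i,4}.
\]
We turn this into a constraint graph in the usual way \cite{HD}. A variable is an edge, directed toward its true literal. A clause is a \textsc{wire} or \textsc{or} node. Each literal is joined to its clauses by a tree of \textsc{and} nodes, each with its heavy edge on the side of the variable. For a literal with one occurrence or none, use a \textsc{wire} or \textsc{free} node instead.

In a feasible orientation, the tree of a false literal is directed entirely toward its variable, so every clause has a true literal. Conversely, a change of one variable between satisfying assignments can be simulated. Reverse the tree of its true literal starting at the clauses, then the variable edge, and then the other tree. So we have two connected orientations, and any sequence between them reverses variable edges at least $2^k$ times.

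Draw the graph with the $k$ stages side by side and with no crossings on variable edges. Replace each crossing by the planar \textsc{and}/\textsc{or} crossover of \cite[Section 3.2]{HD}. That gadget has constant size, simulates reversals of the two crossing edges, and never lets either of them be incoming at both ends. So both conclusions persist. Each stage has bounded size and is joined only to the neighboring stages, and all stages but the first and last are identical. Laying out each stage in a box of fixed size, with matching terminals, lays out the whole graph in an $O(k)\times O(1)$ box. Lemma~\ref{lem:simulate} now gives a diamond grid with $O(k)$ faces and two assignments at finite distance at least $2^k-O(k)$.
\end{proof}

\section{Degree-four crease patterns}

Call a crease pattern \emph{connected} if its creases form a connected set in the interior of the paper.

\begin{lemma}\label{lem:connected}
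A connected pattern on simply connected paper satisfies \textup{(T2)} with $X=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise some face has two vertices such that both boundary arcs between them touch the edge of the paper. Join two such touching points, one on each arc, by a curve inside the face. This curve separates the two vertices in the paper and crosses no crease, contradicting connectedness.
\end{proof}

So Theorem~\ref{thm:tame} applies to all such patterns whose vertices are tame, in any degree. In degree four we obtain a complete classification.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal T\subseteq\{\text{cross},\text{Miura},\text{generic}\}$, and consider connected crease patterns on simply connected paper whose vertices have types in $\mathcal T$.
\begin{enumerate}
\item[(a)] If $\mathcal T$ contains both cross and Miura, then \textsc{Flip Reachability} and \textsc{Flip Distance} are PSPACE-complete, and shortest flip sequences can have length $2^{\Omega(n)}$.
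\item[(b)] Otherwise both problems are solvable in polynomial time, and shortest flip sequences have length at most $n(n+1)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorems~\ref{thm:hard} and~\ref{thm:exp}. For (b) we apply Theorem~\ref{thm:tame}. If there are no Miura vertices, every vertex is passive, and we let $X$ contain them all. If there are no crosses, every vertex is tame, and Lemma~\ref{lem:connected} lets us take $X=\emptyset$.
\end{proof}

\section{Conclusion}

Vertex degree does not explain the hardness of face flips. In a tame pattern the signs around a face determine whether each of its flips goes up or down, and this makes shortest sequences monotone. In the diamond grid, two crosses cut the boundary of a port into two independent parts, and this is enough to simulate constraint logic.

Several questions remain. The classification here is complete only in degree four, and we do not claim that every vertex that is not tame leads to hardness. Which sets of higher-degree vertices are tractable? Is connectedness needed in Theorem~\ref{thm:dichotomy}(b)? Finally, our results concern local validity, as do those of \cite{ADE}. What happens if every assignment in the sequence must fold flat globally?

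\end{document}
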